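\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\dd}{\,\mathrm{d}}

\title{A moment proof of uniqueness in sampled STFT phase retrieval\\ for bandlimited functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Alaifari and Wellershoff showed that a real bandlimited signal is determined, up to sign, by the
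magnitudes of its short-time Fourier transform (STFT) sampled on one line at twice the Nyquist
rate. The window may be any real square-integrable function whose Fourier transform is non-zero
almost everywhere on the band. We prove this theorem by evaluating one double integral twice: on
exponentials and on a single monomial. Apart from Plancherel's formula and basic integration
theory, the only tool is the Weierstrass approximation theorem. Neither a sampling theorem nor
complex analysis is needed. We also derive their three theorems on full measurements from one
short argument, under an optimal condition on the window.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

In ptychography and in audio processing, a signal has to be identified from the magnitudes of its
short-time Fourier transform. Alaifari and Wellershoff \cite{AW} studied this problem for
bandlimited signals. Their main result \cite[Theorem 2.5]{AW}, restated below as
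Theorem~\ref{thm:sampled}, shows that \emph{samples} of the magnitudes suffice when signal and
window are real. The purpose of this note is to prove it from first principles.

\vspace{5pt}
\noindent
The proof in \cite{AW} passes the difficulty on to Thakur's theorem on unsigned samples
\cite{Thakur}. That theorem is proved by interpolating the square of a function, unwrapping its
phase on a line in the complex plane and interpolating again. The simplest earlier argument we know
is that of Alaifari, Daubechies, Grohs and Thakur \cite[Proposition 1]{ADGT}, which follows
\cite{AG}. If $u$ and $v$ are real, bandlimited and have the same unsigned samples, then
$(u-v)(u+v)$ has at most twice the bandwidth (convolution theorem) and therefore vanishes
identically (sampling theorem). Its factors are entire (Paley--Wiener theorem), so one of them is
zero (identity theorem). Later work on complex signals and the Gaussian window also begins by
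interpolating the squared magnitudes \cite{GL,Wellershoff}.

At exactly twice the Nyquist rate, the results in \cite{ADGT} and in the arXiv version of
\cite{Thakur} are stated for square-integrable functions. The restriction of an STFT to a line need
not be square-integrable (Example~\ref{ex:one}). The argument above therefore also needs an
extension of the sampling step, which the uniqueness theorem for Fourier series in $L^1$ provides.

\vspace{5pt}
\noindent
We keep the difference of squares from \cite{AG,ADGT}, but replace the four theorems in
parentheses by Weierstrass approximation and the binomial formula. No function is interpolated or
continued analytically, and square-integrability on the line plays no role. Our last step, a
computation with first non-vanishing moments, is the moment form of the classical fact that orders
of vanishing add under multiplication. What we contribute is the observation that it can be applied
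directly to the sampled data.

\vspace{5pt}
\noindent
We use the notation of \cite{AW}. The Fourier transform is
$\calF f(\xi) = \int_\bbR f(t) \rme^{-2\pi\rmi t\xi} \dd t$, extended to $L^2(\bbR)$ as usual, and
the \emph{STFT} of $f \in L^2(\bbR)$ with window $\phi \in L^2(\bbR)$ is
\[
    \calV_\phi f(x,\omega) := \int_\bbR f(t) \overline{\phi(t-x)} \rme^{-2\pi\rmi t\omega} \dd t,
    \qquad x,\omega \in \bbR.
\]
For $B>0$, the \emph{Paley--Wiener space} $\mathrm{PW}^2_B$ consists of the functions
$f(z) = \int_{-B}^B F(\xi) \rme^{2\pi\rmi\xi z} \dd\xi$ with $F \in L^2([-B,B])$. Throughout, $F$,
$G$ and $\Phi$ denote the Fourier transforms of $f$, $g$ and $\phi$. For $f \in \mathrm{PW}^2_B$,
Plancherel's formula reads
\begin{equation}
\label{eq:plancherel}
    \calV_\phi f(x,\omega) = \rme^{-2\pi\rmi x\omega}
    \int_{-B}^B F(\xi) \overline{\Phi(\xi-\omega)} \rme^{2\pi\rmi x\xi} \dd\xi.
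\end{equation}
The one further result that we quote for the main proof is the following.

\begin{theorem}[Weierstrass approximation theorem]
Let $a>0$ and $h \in C([-a,a])$. Then $h$ is a uniform limit of polynomials. If $h(-a)=h(a)$, it is
also a uniform limit of trigonometric polynomials of period $2a$.
\end{theorem}

\noindent
We use its two halves in these familiar forms.
\begin{itemize}
    \item[(W1)] Every non-zero $P \in L^1([-a,a])$ has a non-zero moment
    $\int_{-a}^a \xi^j P(\xi) \dd\xi$, $j \in \bbZ_{\geq 0}$. (Otherwise, $P$ would integrate to
    zero against every continuous function.)
    \item[(W2)] Every $h \in C([-a,a])$ is the pointwise limit on $(-a,a)$ of a uniformly bounded
    sequence of trigonometric polynomials of period $2a$. (Approximate
    $h(s) \min\{1, m(a-\abs{s})\}$ to within $1/m$.)
\end{itemize}

\paragraph{Outline} Section~\ref{sec:real} contains the complete proof of the main theorem.
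Section~\ref{sec:complex} is independent of it and covers the other three uniqueness theorems of
\cite{AW}, which concern full measurements. Section~\ref{sec:examples} gives two examples on
sharpness.

\section{Real-valued signals}
\label{sec:real}

The samples are the values of a certain linear functional on the trigonometric system. We show
that if the signals do not agree up to sign, then this functional is non-zero on a monomial.

\begin{theorem}[{\cite[Theorem 2.5]{AW}}]
\label{thm:sampled}
Let $B>0$. Suppose that $\phi \in L^2(\bbR)$ is real-valued and that $\calF\phi \neq 0$ almost
everywhere on $(-B,B)$. If $f,g \in \mathrm{PW}^2_B$ are real on $\bbR$, then the following are
equivalent:
\begin{enumerate}
    \item $f = \pm g$.
    \item $\abs{\calV_\phi f(\frac{n}{4B},0)} = \abs{\calV_\phi g(\frac{n}{4B},0)}$ for every
    $n \in \bbZ$.
\end{enumerate}
\end{theorem}

\begin{proof}
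Item 1 implies item 2 by linearity. Conversely, assume item 2. The functions
$P := (F-G)\overline{\Phi}$ and $Q := (F+G)\overline{\Phi}$ are integrable, so we may define
\[
    L(h) := \iint_{(-B,B)^2} h(\xi+\eta) P(\xi) Q(\eta) \dd\xi \dd\eta,
    \qquad h \in C([-2B,2B]).
\]
For $h(s) = \rme^{2\pi\rmi xs}$, the integral factorises. Since $\calV_\phi f(x,0)$ and
$\calV_\phi g(x,0)$ are real, \eqref{eq:plancherel} gives
\[
    L(\rme^{2\pi\rmi xs}) = \calV_\phi (f-g)(x,0) \cdot \calV_\phi (f+g)(x,0)
    = \abs{\calV_\phi f(x,0)}^2 - \abs{\calV_\phi g(x,0)}^2.
\]
Thus $L$ vanishes on the trigonometric polynomials of period $4B$. As $\xi+\eta \in (-2B,2B)$,
(W2) and dominated convergence yield $L=0$.

Suppose that $f \neq \pm g$. By the assumption on the window, $P$ and $Q$ are both non-zero. By
(W1), they have first non-zero moments, say of orders $j$ and $k$. In the binomial expansion of
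$(\xi+\eta)^{j+k}$, every term except the one in $\xi^j\eta^k$ has degree less than $j$ in $\xi$ or
less than $k$ in $\eta$, and so integrates to zero. Hence
\[
    L(s^{j+k}) = \binom{j+k}{j} \int_{-B}^B \xi^j P(\xi) \dd\xi \int_{-B}^B \eta^k Q(\eta) \dd\eta
    \neq 0,
\]
a contradiction.
\end{proof}

\begin{remark}
\label{rem:nonuniform}
The sampling points enter only in the deduction of $L=0$. They may therefore be replaced by any set
$X \subset \bbR$ for which the functions $\rme^{2\pi\rmi xs}$, $x \in X$, span a dense subspace of
$C([-2B,2B])$.
\end{remark}

\section{Complex-valued signals}
\label{sec:complex}

Theorems 2.3, 3.1 and 3.4 of \cite{AW} assume that $\abs{\calV_\phi f}$ is known on the whole
plane. Each of them requires at least that the ambiguity function
$\calA\phi(x,\omega) := \rme^{\pi\rmi x\omega} \calV_\phi\phi(x,\omega)$ satisfies
\begin{equation}
\label{eq:line}
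    \calA\phi(0,s) \neq 0, \qquad \mbox{for a.e.~} s \in (-2B,2B).
\end{equation}
The first is restricted to real signals, the second adds a condition on a parallel segment, and the
third asks for \eqref{eq:line} at every point of $[-2B,2B]$. None of these additions is needed.

The argument below is that of Grohs, Liehr and Shafkulovska
\cite[Theorem 2.1 and Lemma 4.3]{GLS}, who treat compactly supported signals and continuous
windows. We move it to the Fourier side and allow all windows in $L^2(\bbR)$. Unlike
Section~\ref{sec:real}, it uses the identity theorem. For $H \in L^2(\bbR)$, put
\[
    H_s(\xi) := H(\xi) \overline{H(\xi-s)}, \qquad s,\xi \in \bbR.
\]
Since translation is continuous in $L^2(\bbR)$, the map $s \mapsto H_s$ is continuous from $\bbR$
to $L^1(\bbR)$.

\begin{theorem}
\label{thm:full}
Let $B>0$ and $\phi \in L^2(\bbR)$. Suppose that $\Phi_s \neq 0$ in $L^1(\bbR)$ for all $s$ in a
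dense subset of $(-2B,2B)$. If $f,g \in \mathrm{PW}^2_B$, then the following are equivalent:
\begin{enumerate}
    \item $f = \rme^{\rmi\alpha} g$ with $\alpha \in \bbR$.
    \item $\abs{\calV_\phi f} = \abs{\calV_\phi g}$ on $\bbR^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item 1 implies item 2 by linearity. Assume item 2. By Tonelli's theorem,
$F\,\overline{\Phi(\cdot-\omega)}$ is square-integrable for a.e.~$\omega$. For such $\omega$ and all
$s$, \eqref{eq:plancherel} and Plancherel's formula give
\[
    \int_\bbR \abs{\calV_\phi f(x,\omega)}^2 \rme^{-2\pi\rmi xs} \dd x
    = \int_\bbR F_s(\xi) \overline{\Phi_s(\xi-\omega)} \dd\xi.
\]
We subtract the same identity for $g$ and take the Fourier transform in $\omega$ to obtain
\[
    \calF(F_s-G_s) \cdot \overline{\calF\Phi_s} = 0, \qquad s \in \bbR.
\]
The first factor extends to an entire function, because $F_s-G_s$ is integrable with compact
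support. If $\Phi_s \neq 0$, the second factor is non-zero on some interval, and so $F_s=G_s$. By
density and continuity, $F_s=G_s$ whenever $\abs{s}<2B$. For $\abs{s} \geq 2B$, both sides vanish.

The case $s=0$ gives $\abs{F}=\abs{G}$ almost everywhere, and Fubini's theorem gives
\[
    F(\xi)\overline{F(\eta)} = G(\xi)\overline{G(\eta)},
    \qquad \mbox{for a.e.~} (\xi,\eta) \in \bbR^2.
\]
Unless $F=G=0$, we can fix an $\eta$ with $\abs{F(\eta)}=\abs{G(\eta)} \neq 0$ for which this holds
for a.e.~$\xi$. Dividing by $\overline{F(\eta)}$ yields item 1.
\end{proof}

\begin{remark}
By \textup{Plancherel}'s formula, $\calA\phi(0,s) = \int_\bbR \Phi_s(\xi) \dd\xi$. Hence
\eqref{eq:line} implies the hypothesis of Theorem~\ref{thm:full}, and Theorems 3.1 and 3.4 of
\cite{AW} follow. So does Theorem 2.3 of \cite{AW}, because real signals which agree up to global
phase agree up to sign.
\end{remark}

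\section{Examples}
\label{sec:examples}

Gaussians, Hermite functions and non-zero compactly supported windows have Fourier transforms which
are non-zero almost everywhere. Theorem~\ref{thm:full} thus applies to them for every $B>0$, and so
does Theorem~\ref{thm:sampled} when the window is real. Our first example shows that for general
windows, not even one sample may be omitted from Theorem~\ref{thm:sampled}.

\begin{example}
\label{ex:one}
Take $B=\frac14$, so that the sampling points are the integers. For $\abs{\xi}<\frac14$, let
\[
    \Phi(\xi) = (\cos 2\pi\xi)^{-1/4}, \qquad F(\xi) = \Phi(\xi)\cos\pi\xi, \qquad
    G(\xi) = \rmi\,\Phi(\xi)\sin\pi\xi,
\]
and let all three functions vanish elsewhere. They are square-integrable and satisfy
$H(-\xi)=\overline{H(\xi)}$, so that $\phi$, $f$ and $g$ are real on $\bbR$. Moreover,
$f \neq \pm g$. We use the beta integral \cite[Eq.~5.12.5]{DLMF}
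\[
    \int_0^{\pi/2} (\cos\theta)^{a-1} \cos(b\theta) \dd\theta
    = \frac{\pi\,\Gamma(a)}{2^a\,\Gamma\left(\frac{a+b+1}{2}\right)
    \Gamma\left(\frac{a-b+1}{2}\right)}, \qquad a>0,\ b \in \bbR.
\]
With $a=\frac12$ and $b = x \pm \frac12$, it turns \eqref{eq:plancherel} into
\[
    \calV_\phi(f \pm g)(x,0)
    = \frac{\sqrt{\pi/2}}{\Gamma\left(1 \pm \frac{x}{2}\right)\Gamma\left(\frac{1 \mp x}{2}\right)}.
\]
Multiplying these two expressions and applying Euler's reflection formula, we find
\[
    \abs{\calV_\phi f(x,0)}^2 - \abs{\calV_\phi g(x,0)}^2 = \frac{\sin\pi x}{2\pi x}.
\]
The magnitudes therefore agree at every integer except $0$. Note also that
$F\overline{\Phi} \notin L^2(\bbR)$, so that $\calV_\phi f(\cdot,0)$ is not square-integrable.
\end{example}

\noindent
The second example shows that the condition on the window in Theorem~\ref{thm:full} is necessary,
even for real signals.

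\begin{example}
Suppose that the condition fails. Since $\norm{\Phi_{-s}}_1 = \norm{\Phi_s}_1$, there are
$0<a<b<B$ such that $\Phi_s=0$ for all $s \in [2a,2b]$. With $I=[a,b]$, we have
\[
    \int_I \abs{\Phi(\xi-\omega)} \dd\xi \int_{-I} \abs{\Phi(\eta-\omega)} \dd\eta
    \leq \int_{2a}^{2b} \norm{\Phi_s}_1 \dd s = 0, \qquad \omega \in \bbR.
\]
So, for each $\omega$, the function $\Phi(\cdot-\omega)$ vanishes almost everywhere on $I$ or on
$-I$. Let $F=\chi_I+\chi_{-I}$ and $G=\rmi(\chi_I-\chi_{-I})$. Then $f,g \in \mathrm{PW}^2_B$ are
real on $\bbR$ and linearly independent. However, \eqref{eq:plancherel} gives
$\calV_\phi g(\cdot,\omega) = \pm\rmi\,\calV_\phi f(\cdot,\omega)$, with a sign depending on
$\omega$, and hence $\abs{\calV_\phi f} = \abs{\calV_\phi g}$.
\end{example}

\end{document}
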